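\documentclass{amsart}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\hl}{\mathcal{L}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ii}{\mathcal{I}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\sumjn}{\sum_{j=1}^n}
\newcommand{\rown}{{\rm R}_n(B)}
\newcommand{\coln}{{\rm C}_n(B)}
\newcommand{\matn}{{\rm M}_n(B)}
\newcommand{\Labc}{\Lambda_{A,C}^{B}}
\newcommand{\labc}{\lambda_{A,C}^{B}}
\newcommand{\pro}{\stackrel{\gamma}{\otimes}}
\newcommand{\inj}{\stackrel{\Lambda}{\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Normality of the injective tensor product]{On the normality of the injective tensor product of operator modules}
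\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magajna's theorem that the injective tensor norm of normal representable
bimodules is determined by normal Hilbert modules is proved by a single
separation argument. The proof gives a formula for the norm, which exhibits
the tensor product as a normal bimodule. The representability of the
projective tensor product of central bimodules is also proved by elementary
means.
\end{abstract}

\maketitle

\section{Introduction}

By a {\em Hilbert module} over a unital C$^*$-algebra we mean a Hilbert space
on which the algebra acts through a unital $*$-representation. The module is
{\em cyclic} or {\em normal} when the representation is. The
{\em representable} $A,B$-bimodules of \cite{AP}, \cite{Po} are, up to
isometric isomorphism, the closed subbimodules of the spaces $\B(\kk,\hh)$,
where $\hh$ is a Hilbert $A$-module and $\kk$ a Hilbert $B$-module. Over von
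Neumann algebras such a bimodule is called {\em normal} if $\hh$ and $\kk$ can
be chosen normal.

Let $X$ be a representable $A,B$-bimodule and $Y$ a representable
$B,C$-bimodule. Anantharaman-Delaroche and Pop \cite{AP} introduced the
{\em injective seminorm} of an element $w=\sumjn x_j\otimes_By_j$ of the
algebraic tensor product $X\otimes_BY$ as
\begin{equation}\label{def}
\Labc(w)=\sup\Big\Vert\sumjn\phi(x_j)\psi(y_j)\Big\Vert.
\end{equation}
Here $\hh$, $\kk$, $\hl$ range over the cyclic Hilbert modules over $A$, $B$,
$C$, and $\phi:X\to\B(\kk,\hh)$, $\psi:Y\to\B(\hl,\kk)$ over the contractive
bimodule maps. The Hausdorff completion for this seminorm is denoted by
$X\inj_BY$. For normal bimodules over von Neumann algebras one may instead
admit only normal $\hh$, $\kk$, $\hl$ in (\ref{def}), which gives a seminorm
$\labc\leq\Labc$.

Magajna \cite[2.2, 2.4, 2.5]{M} proved that these two seminorms coincide, that
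they do not depend on $A$ and $C$, and that $X\inj_BY$ is normal. His proof,
the only one known to us, has four stages. The algebras $A$ and $C$ are removed
by means of Smith's theorem on automatic complete boundedness \cite{S}, the
extension and representation theorems for completely bounded maps \cite{W},
\cite{P}, and a density theorem of Effros and Kishimoto \cite{EK}. Free modules
are then treated by the bipolar theorem, after certain sets of the form
$\{v^*v:\ v\in K\}$ have been shown to be convex and weak* compact. General
modules are reached by perturbation. Lastly, normality is deduced from an
abstract criterion \cite{M6}, \cite{M10}.

In Section 2 we obtain all three assertions from one inequality, without any
of these reductions and without the theory of completely bounded maps. The
point is to choose simultaneously a normal state on $B$ and two normal states
on the operator algebras in which $X$ and $Y$ live, and to ask only for an
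approximate domination between them. This is a convex problem for arbitrary
modules. The error in the domination becomes a short vector in an auxiliary
Hilbert space, which can be discarded.

From \cite{M} we keep the idea of approximating the relevant vectors by
multiples of a cyclic vector and then varying the state. The use of polar
decomposition in the proof is Smith's \cite{S}. Producing dominating states by
separation is a standard method (see \cite[Section 2]{Po} for representable
bimodules), and passing from weak to norm approximation by convexity goes back
to Day \cite{Da}. The passage from domination to a contraction is the argument
of Douglas \cite{Do}. The resulting formula (\ref{main}) is an analogue of the
description of the module Haagerup norm by elementary operators on the
commutant \cite{M1}.

Section 3, which is independent of Section 2, concerns the theorem
\cite[3.2]{M} that the projective tensor product of central representable
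bimodules is representable. The original proof passes to second duals and
determines the supports of extreme functionals. We replace this by an
averaging over the unit interval.

Besides the Hahn--Banach theorem, Section 2 uses only the polar decomposition,
the GNS construction, the Jordan decomposition of normal functionals and the
weak* density of the normal states among all states; see \cite{T}.

\section{The injective norm and normal states}

{\em In this section $A$, $B$, $C$ are von Neumann algebras,
$X\subseteq\B(\kk_1,\hh_1)$ is an $A,B$-subbimodule and
$Y\subseteq\B(\hh_2,\kk_2)$ is a $B,C$-subbimodule. The Hilbert modules $\hh_1$
over $A$, $\hh_2$ over $C$ and $\kk_1,\kk_2$ over $B$ are normal.}

We write $\rown$, $\coln$ and $\matn$ for the rows, columns and square matrices
of size $n$ over $B$. We put $\hh^\infty=\hh\otimes\ell_2$ and let operators act
diagonally on multiples of Hilbert spaces without a change of notation. Thus
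every normal state on $\B(\hh)$ is given by a unit vector in $\hh^\infty$.

Let $\ii$ be the set of all operators $T_1^*T_2:\kk_2^\infty\to\kk_1^\infty$,
where $T_k:\kk_k^\infty\to\kk$ $(k=1,2)$ are contractive $B$-module maps into
some normal cyclic Hilbert $B$-module $\kk$. These operators are $B$-module
maps, so
$$\mu\Big(\sumjn x_j\otimes_By_j\Big)=\sup_{t\in\ii}\Big\Vert\sumjn x_jty_j\Big\Vert$$
is a well defined seminorm on $X\otimes_BY$.

We shall use the Hahn--Banach theorem in the following form.

\begin{lemma}\label{sep}
Let $\ff$ be a convex set of hermitian normal functionals on a von Neumann
algebra $M$, and let $\delta>0$. Suppose that for each $q\in M$ with
$0\leq q\leq1$ some $f\in\ff$ satisfies $f(q)<\delta$. Then there are $f\in\ff$
and a positive normal functional $\theta$ such that $f\leq\theta$ and
$\theta(1)<\delta$.
\end{lemma}

\begin{proof}
In the real Banach space of hermitian normal functionals let $U$ be the convex
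set of those $g$ which satisfy $g\leq\theta$ for some $\theta$ as in the
statement. It contains the negative cone and, by the Jordan decomposition, the
open ball of radius $\delta$ about $0$. If $U$ missed $\ff$, there would be a
self-adjoint $q\in M$ of norm $1$ with $g(q)\leq f(q)$ for all $g\in U$ and
$f\in\ff$. The cone forces $q\geq0$ and the ball forces $f(q)\geq\delta$ for all
$f\in\ff$, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{thm}
For every $w\in X\otimes_BY$,
\begin{equation}\label{main}
\Labc(w)=\labc(w)=\mu(w).
\end{equation}
In particular, these seminorms do not change if $A$ and $C$ are replaced by
$\bc$.
\end{theorem}

\begin{proof}
The last assertion follows from (\ref{main}), since the definition of $\mu$ does
not involve $A$ and $C$. Write $w=\sumjn x_j\otimes_By_j$. Given
$t=T_1^*T_2\in\ii$ and unit vectors $v_k\in\hh_k^\infty$, let $P$ be the
projection onto $[Av_1]$. Then $\phi(x)=PxT_1^*$ and $\psi(y)=T_2y|[Cv_2]$ are
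admissible in the definition of $\labc$, so
$|\inner{\sum_jx_jty_jv_2}{v_1}|\leq\labc(w)$. Hence $\mu\leq\labc\leq\Labc$,
and it remains to show that $0<r<\Labc(w)$ implies $r\leq\mu(w)$.

Fix $\varepsilon>0$ and consider the columns of operators
$$z_1=[x_1^*,\ldots,x_n^*]^T:\hh_1\to\kk_1^n,\qquad
z_2=[y_1,\ldots,y_n]^T:\hh_2\to\kk_2^n.$$
Choose $\phi$, $\psi$ as in (\ref{def}) and unit vectors $\xi\in\hh$,
$\eta\in\hl$ so that the vectors $\zeta_1=(\phi(x_j)^*\xi)_j$ and
$\zeta_2=(\psi(y_j)\eta)_j$ in $\kk^n$ satisfy $\re\inner{\zeta_2}{\zeta_1}>r$.
Since $\phi$ and $\psi$ are contractive $B$-module maps,
$\norm{b\zeta_k}\leq\norm{bz_k}$ for all $b\in\rown$. Let $\xi_0\in\kk$ be a unit
cyclic vector and $\rho_0$ the corresponding state on $B$, which need not be
normal. Taking $c_k\in\coln$ with $c_k\xi_0$ close enough to $\zeta_k$, we have
$\re\rho_0(c_1^*c_2)>r$ and
$$\norm{bc_k\xi_0}^2<\norm{bz_k}^2+\varepsilon^2/2\qquad
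(b\in\rown,\ \norm{b}\leq1).$$
For $q\in\matn$ with $0\leq q\leq1$, let $q^{1/2}c_k=u|q^{1/2}c_k|$ be the polar
decomposition, where $u\in\coln$. The contractive row $b=u^*q^{1/2}$ satisfies
$bc_k=(c_k^*qc_k)^{1/2}$ and $b^*b\leq q$, so the last inequality gives
\begin{equation}\label{smith}
\rho_0(c_k^*qc_k)<\norm{z_k^*qz_k}+\varepsilon^2/2\qquad(0\leq q\leq1).
\end{equation}

Next we replace $\rho_0$ by a normal state. Let $\ff$ be the convex set of all
functionals on $M=\matn\oplus\matn$ of the form
$$f(q_1,q_2)=\sum_{k=1}^2\big(\rho(c_k^*q_kc_k)-\omega_k(z_k^*q_kz_k)\big),$$
where $\rho$ is a normal state on $B$ with $\re\rho(c_1^*c_2)>r$ and $\omega_k$
is a normal state on $\B(\hh_k)$. They are hermitian, and they are normal
because $\kk_1$ and $\kk_2$ are. Given $0\leq q_1,q_2\leq1$, we can choose $\rho$
arbitrarily close to $\rho_0$ on the three elements $c_1^*c_2$, $c_1^*q_1c_1$,
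$c_2^*q_2c_2$, and $\omega_k(z_k^*q_kz_k)$ arbitrarily close to
$\norm{z_k^*q_kz_k}$. By (\ref{smith}) this yields $f\in\ff$ with
$f(q_1,q_2)<\varepsilon^2$. Lemma \ref{sep} now provides one such triple
$\rho,\omega_1,\omega_2$ and positive functionals $\theta_k$ on $\matn$ with
$\theta_k(1)<\varepsilon^2$ such that
\begin{equation}\label{dom}
\rho(c_k^*qc_k)\leq\omega_k(z_k^*qz_k)+\theta_k(q)\qquad
(q\in\matn^+,\ k=1,2).
\end{equation}

Finally we express (\ref{dom}) in terms of vectors. Let $\kk_\rho$ be the GNS
module of $\rho$, which is normal, with cyclic vector $\xi_\rho$. Let
$v_k\in\hh_k^\infty$ be a unit vector which gives $\omega_k$. The GNS module of
$\theta_k$, like every Hilbert $\matn$-module, has the form $\ee_k^n$ for a
Hilbert $B$-module $\ee_k$. Thus $\theta_k(q)=\inner{q\tau_k}{\tau_k}$ with
$\tau_k\in\ee_k^n$ and $\norm{\tau_k}<\varepsilon$. For $q=b^*b$, (\ref{dom})
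reads
$$\norm{bc_k\xi_\rho}^2\leq\norm{bz_kv_k}^2+\norm{b\tau_k}^2\qquad(b\in\rown).$$
So $(bz_kv_k,b\tau_k)\mapsto bc_k\xi_\rho$ is a well defined contractive
$B$-module map on a submodule of $\kk_k^\infty\oplus\ee_k$. Extending it by
continuity, and by $0$ on the orthogonal complement, we get a contractive
$B$-module map $[T_k\ R_k]:\kk_k^\infty\oplus\ee_k\to\kk_\rho$. Letting $b$ run
through the standard basis of $\rown$, we see that
$$c_k\xi_\rho=T_kz_kv_k+R_k\tau_k,\qquad\norm{R_k\tau_k}<\varepsilon.$$
Since $\inner{T_2z_2v_2}{T_1z_1v_1}=\inner{\sum_jx_jT_1^*T_2y_jv_2}{v_1}$ and
$T_1^*T_2\in\ii$, it follows that
$$r<\re\inner{c_2\xi_\rho}{c_1\xi_\rho}\leq
\mu(w)+\varepsilon(\norm{z_1}+\norm{z_2}+\varepsilon).$$
Letting $\varepsilon\to0$ gives $r\leq\mu(w)$.
\end{proof}

\begin{corollary}
$X\inj_BY$ is a normal representable $A,C$-bimodule.
\end{corollary}

\begin{proof}
By (\ref{main}), the $A,C$-bimodule map
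$$\sumjn x_j\otimes_By_j\mapsto\bigoplus_{t\in\ii}\sumjn x_jty_j$$
induces an isometry of $X\inj_BY$ into
$\B(\oplus_{\ii}\hh_2^\infty,\oplus_{\ii}\hh_1^\infty)$, and multiples of normal
Hilbert modules are normal.
\end{proof}

\section{The projective norm for central bimodules}

{\em From now on $C=C(\Delta)$ for a compact Hausdorff space $\Delta$, and $X$,
$Y$ are representable $C$-bimodules which are central, that is, the left and
right actions of $C$ agree.}

Let $Z=X\pro_CY$ be the Banach space projective tensor product $X\pro Y$ modulo
the closed span of the elements $xc\otimes y-x\otimes cy$. For $t\in\Delta$ let
$C_t$ be the ideal of functions vanishing at $t$. Put $Z(t)=Z/[C_tZ]$, write
$w(t)$ for the class of $w\in Z$, and define $X(t)$, $Y(t)$ in the same way.
Then $Z(t)=X(t)\pro Y(t)$ isometrically. Indeed, since $c-c(t)\in C_t$ for all
$c\in C$, both spaces linearize, with preservation of norm, the bounded bilinear
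maps on $X\times Y$ which vanish on $C_tX\times Y$ and on $X\times C_tY$.

\begin{theorem}\label{proj}
For each $w\in Z$ we have $\norm{w}=\sup_{t\in\Delta}\norm{w(t)}$. Consequently
$Z$ is a representable $C$-bimodule.
\end{theorem}

We shall use representability of $X$ and $Y$ only through the inequality
\begin{equation}\label{conv}
\Big\Vert\sum_ig_ix_i\Big\Vert=\Big\Vert\sum_ig_i^{1/2}x_ig_i^{1/2}\Big\Vert
\leq\max_i\norm{x_i}\qquad\Big(g_i\in C^+,\ \sum_ig_i\leq1\Big),
\end{equation}
which holds because the middle sum is the product of a contractive row, a
diagonal matrix and a contractive column. The next lemma transfers this
property to $Z$. The theorem then follows by the classical partition of unity
argument for locally convex modules (cf.\ \cite{DG}).

\begin{lemma}\label{avg}
If $f_1,\ldots,f_m\in C^+$ have sum $1$ and $w_1,\ldots,w_m$ are in the unit
ball of $Z$, then so is $\sum_if_iw_i$.
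\end{lemma}

\begin{proof}
The unit ball of $Z$ is the closed convex hull of the tensors $x\otimes_Cy$ with
$\norm{x},\norm{y}\leq1$. Applying this to one $w_i$ at a time, we may assume
that $w_i=x_i\otimes_Cy_i$ with $\norm{x_i},\norm{y_i}\leq1$. Put $F_0=0$ and
$F_i=f_1+\cdots+f_i$. Given $\varepsilon>0$, let $h:\br\to[0,1]$ be continuous
and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[\varepsilon,\infty)$. The elements
$$g_i(s)=h(F_i-s)-h(F_{i-1}-s)\in C^+\qquad(0\leq s\leq1)$$
depend continuously on $s$ and have sum at most $1$. By (\ref{conv}),
\begin{equation}\label{int}
\int_0^1\Big(\sum_ig_i(s)x_i\Big)\otimes_C\Big(\sum_jg_j(s)y_j\Big)\,ds
=\sum_{i,j}\Big(\int_0^1g_i(s)g_j(s)\,ds\Big)x_i\otimes_Cy_j
\end{equation}
has norm at most $1$. For fixed $t\in\Delta$, the function $s\mapsto g_i(s)(t)$
agrees with the characteristic function of $[F_{i-1}(t),F_i(t))$ outside a set
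of measure at most $2\varepsilon$. These intervals are disjoint and have lengths
$f_i(t)$, so
$$\Big\Vert\int_0^1g_i(s)g_j(s)\,ds-\delta_{ij}f_i\Big\Vert\leq4\varepsilon.$$
Hence (\ref{int}) converges to $\sum_if_iw_i$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
Clearly $\norm{w(t)}\leq\norm{w}$. Suppose that $\norm{w(t)}<1$ for all $t$. The
functions vanishing near $t$ are dense in $C_t$. So there are $w_t\in Z$ with
$\norm{w_t}<1$ and an open neighborhood $U_t$ of $t$ such that $f(w-w_t)=0$
whenever $f\in C$ is supported in $U_t$. Take a partition of unity $(f_i)$
subordinate to a finite subcover $(U_{t_i})$. Then $w=\sum_if_iw_{t_i}$, and
$\norm{w}\leq1$ by Lemma \ref{avg}. This proves the norm formula.

Now embed each Banach space $Z(t)$ isometrically in some $\B(\hh_t)$ and let
$c\in C$ act on $\hh_t$ as the scalar $c(t)$. Then $w\mapsto\oplus_tw(t)$ is an
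isometric $C$-bimodule map of $Z$ into $\B(\oplus_t\hh_t)$.
\end{proof}

\end{document}
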